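\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nS}{\nabla^{\mathrm{s}}}
\newcommand{\oS}{\otimes^{\mathrm{s}}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

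\title{Contrast-independent convergence rates of FFT-based homogenization schemes on Lipschitz microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the discretization errors of Moulinec--Suquet's scheme, Willot's scheme and the FEM scheme for periodic linear elasticity on $N^3$ voxels. At finite contrast, we prove that all three schemes converge at an algebraic rate for arbitrary Lipschitz phases. If adjacent phases meet along Lipschitz graphs and have ordered stiffnesses, the error is $O(N^{-1})$ for the effective coefficients and $O(N^{-1/2})$ for the local fields, although the strain may be unbounded. For matrix--inclusion media of this kind, Willot's scheme and the FEM scheme satisfy the $O(N^{-1})$ bound with a constant independent of the contrast, from voids to arbitrarily stiff particles. The order is optimal. Moulinec--Suquet's scheme has no such bound: for a connected porous lattice, its effective stiffness is exactly zero for every $N\geq 200$.
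\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

Computational homogenization assigns an effective stiffness to a periodic microstructure. FFT-based methods compute it directly from a voxel image, and we ask how accurate the result is for a given resolution.

We identify the cell $Y=(0,1)^3$ with the torus, and functions on $Y$ with their periodic extensions. Let $\Sym$ be the space of real symmetric $3\times3$ matrices. We write $\av{f}=\int_Y f\dd x$, and $\nm{\cdot}$ is the norm of $L^2(Y)$. Stiffness tensors are symmetric operators on $\Sym$, they are ordered as quadratic forms, and a scalar is identified with that multiple of the identity. For a nonnegative tensor or scalar field $\mathsf{A}$ we put $\nm{F}_{\mathsf{A}}^2=\av{F:\mathsf{A}:F}$. Let
\[
\G=\{\nS v: v\in H^1_\#(Y;\R^3)\}\subset L^2(Y;\Sym)
\]
be the space of periodic symmetric gradients. Its orthogonal complement $\G^\perp$ consists of the divergence-free fields. For a stiffness field $\C$ and a macroscopic strain $E\in\Sym$, the cell problem is
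\begin{equation}\label{eq:cell}
W(\C)=\inf_{e\in E+\G}\nm{e}_{\C}^2 .
\end{equation}
A minimizer $\eps=E+\nS u$ is the strain, and $\sigma=\C:\eps\in\G^\perp$ is the stress. Writing $W=W(\C)$, we have
\begin{equation}\label{eq:hill}
W=E:\C^{\eff}:E=E:\av{\sigma}=\av{\sigma:e}\qquad\text{for all }e\in E+\G .
\end{equation}
The periodic Korn inequality gives $\nm{\nabla u}\le\sqrt2\,\nm{\nS u}\le \sqrt2\,\nm{\eps}$.

We now describe the schemes. Let $h=1/N$, and split $Y$ into the voxels $Y_I=h(I+(0,1)^3)$. The input is a voxelwise constant stiffness $\C_N$. Put
\[
\F_N=\{\xi\in\Z^3:-N/2\le\xi_m<N/2\},\qquad
\F_{N-}=\{\xi\in\Z^3:|\xi_m|<N/2\}.
\]
The elements of $\F_N\setminus\F_{N-}$ are the Nyquist frequencies. A voxelwise constant field $f$ has discrete Fourier coefficients $\widehat f$, defined by $f|_{Y_I}=\sum_{\xi\in\F_N}\widehat f[\xi]\exp(2\pi\iu\,\xi\cdot I/N)$.

Moulinec--Suquet's scheme \cite{MS}, also called the basic scheme, and Willot's scheme \cite{Willot} iterate a discrete Lippmann--Schwinger equation. Up to a nonzero scalar factor, their gradient symbols on $\F_{N-}$ are respectively
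\[
k[\xi]=\xi\qquad\text{and}\qquad
k[\xi]=\Bigl(\tan\frac{\pi\xi_1}{N},\ \tan\frac{\pi\xi_2}{N},\ \tan\frac{\pi\xi_3}{N}\Bigr).
\]
At $\xi\in\F_{N-}\setminus\{0\}$, the fixed point equation says that the strain coefficient belongs to $k[\xi]\oS\mathbb{C}^3$ and that the stress coefficient annihilates $k[\xi]$. Here $\oS$ is the symmetrized tensor product. Let $\G_N^-$ be the space of voxelwise constant fields $e$ such that $\widehat e[\xi]\in k[\xi]\oS\mathbb{C}^3$ on $\F_{N-}$ and $\widehat e=0$ at the Nyquist frequencies. Let $\mathcal{Z}_N$ be the space of voxelwise constant fields with $\widehat e=0$ on $\F_{N-}$. Implementations differ in their treatment of the Nyquist frequencies, so we allow any strain space $\G_N$ with
\[
\G_N^-\subset\G_N\subset\G_N^-+\mathcal{Z}_N .
\]
The FEM scheme \cite{SMK} uses fully integrated trilinear elements. For it, $\G_N=\{\nS v_N:v_N\in V_N^3\}$, where $V_N$ is the periodic trilinear finite element space.

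In all three cases the fixed points are the solutions $\eps_N$ of
\begin{equation}\label{eq:disc}
W_N=\min_{e\in E+\G_N}\nm{e}_{\C_N}^2 ;
\end{equation}
compare \cite[Lemmas 1 and 2]{YC} and \cite{SMK}. The discrete stress is $\sigma_N=\C_N:\eps_N\in\G_N^\perp$, and $W_N=E:\av{\sigma_N}=E:\C_N^{\eff}:E$. A bound on $|W_N-W|$ for all $E$ is therefore a bound on $\C_N^{\eff}-\C^{\eff}$. If a Nyquist convention produces complex fields, all arguments below apply with the real inner product $\operatorname{Re}(\overline{F}:G)$. We study the exact solutions of \eqref{eq:disc}, and make no claim about the number of iterations needed to reach them.

Convergence of the basic scheme for discontinuous coefficients was proved by Schneider \cite{Sch15}. Ye and Chung \cite{YC} proved that the effective coefficients of all three schemes converge under Assumptions A--C below. Willot's scheme is not uniformly coercive in $H^1$, because of its hourglass modes, and their compactness argument for it gives no rate. For the FEM scheme they obtained the order $N^{-1/2}$ for the strain and $N^{-1}$ for the effective coefficients, provided that $u$ is Lipschitz continuous and piecewise $H^2$. Schneider \cite{Sch23} later established the same orders for the basic scheme and sufficiently smooth interfaces; see also \cite{SW} on the superconvergence of effective stresses. To our knowledge these remain the best available estimates (compare the account in \cite{GS}). They do not cover Willot's scheme, or interfaces with edges and corners, where the strain is in general unbounded. Their constants also depend on the contrast. For porous media, the known difficulties are the failure of solvers for the basic scheme and hourglass instabilities for Willot's scheme \cite{SOK,Sch20,GBS}.

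The first three assumptions are those of \cite{YC}, stated on the torus.

\paragraph{Assumption A} Up to the interface $\Gamma=\bigcup_l\partial D_l$, the torus is the disjoint union of Lipschitz domains $D_0,\dots,D_M$, and $\C$ is constant on each of them.

\paragraph{Assumption B} On $D_l$ we have $\C=\Lambda_l$, where $0<\Lambda'\le\Lambda_l\le\Lambda''$.

\paragraph{Assumption C} On each voxel, $\C_N$ equals the stiffness of one of the phases that meet this voxel.

\paragraph{Assumption D} The field $\C$ can be defined on $\Gamma$ so that the following holds. For every point there are an open ball $U$ around it and a vector $n\in\R^3$ such that
\[
\C(x)\le\C\bigl(x+t(n+z)\bigr)
\]
whenever $t\ge0$, $|z|_\infty\le1$, and both arguments lie in $U$.

\medskip
Assumption D asks for no smoothness. Away from $\Gamma$ one takes $n=0$. Suppose that two phases with ordered stiffnesses meet along a Lipschitz graph, with the stiffer phase above it. Then one assigns the graph to the softer phase and takes for $n$ a long vertical vector. In particular, the assumption always holds at a Lipschitz boundary between a solid and a void.

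The last assumption replaces Assumption B when the contrast is not bounded.

\paragraph{Assumption E} On $D_l$ we have $\C=\kappa_l\Lambda_l$, where $0<\Lambda'\le\Lambda_l\le\Lambda''$, $\kappa_0=1$ and $0\le\kappa_l<\infty$. The periodic extension of the matrix $D_0$ is connected, and the inclusions $D_1,\dots,D_M$ have pairwise disjoint closures. Each inclusion is either \emph{soft}, meaning $\kappa_l\Lambda_l\le\Lambda_0$, or \emph{stiff}, meaning $\kappa_l\Lambda_l\ge\Lambda_0$. A stiff inclusion is a particle: it is the image of a bounded Lipschitz domain of $\R^3$ whose closure projects injectively to the torus.

\medskip
Soft inclusions may percolate, so open-cell foams and lattices are allowed. The ordering is automatic if $\Lambda_l=\Lambda_0$, or if $\kappa_l\le\Lambda'/\Lambda''$, or if $\kappa_l\ge\Lambda''/\Lambda'$.

The letter $K$ denotes a positive constant which may change from line to line and never depends on $N$ or $E$. Our results are arranged as follows.
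\begin{enumerate}
\item In Section~\ref{sec:comparison}, we bound the error of each scheme by the difference of the exact energies of two media that enclose the image (Theorem~\ref{thm:comparison}). No regularity is assumed. For Willot's scheme and the FEM scheme the constant does not involve the contrast.
\item In Section~\ref{sec:finite}, we prove an algebraic rate for all three schemes under Assumptions A--C alone. We obtain the orders $N^{-1}$ and $N^{-1/2}$ if the strain is bounded or if Assumption D holds (Theorem~\ref{thm:finite}).
\item In Section~\ref{sec:uniform}, we prove the main result: under Assumptions A, C and E, Willot's scheme and the FEM scheme satisfy $|\C_N^{\eff}-\C^{\eff}|\le KN^{-1}$ uniformly in all $\kappa_l\in[0,\infty)$ (Theorem~\ref{thm:uniform}). We also show that the order is optimal.
\item In Section~\ref{sec:failure}, we give a porous medium satisfying the same assumptions for which the basic scheme converges to a wrong limit (Theorem~\ref{thm:failure}).
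\end{enumerate}

Several ideas come from earlier work. Bounding errors by a pair of admissible strains and stresses goes back to Prager and Synge \cite{PS}, and has been used for FFT-based methods in \cite{VZM,FB}. Smoothing operators that commute with derivatives are a standard tool for finite elements \cite{CW}. Ye and Chung \cite{YC} already reduce Willot's symbol to the vector of tangents. Ordering conditions and translations along cones come from the regularity theory of transmission problems, in particular from Savar\'e \cite{Savare}; see also \cite{ES,Knees}.

\section{Convergence estimates by comparison media}\label{sec:comparison}

In this section $K$ is an absolute constant, and Assumptions A--E are not used. Let $\C$, $\C_N$, $\C^-$ and $\C^+$ be bounded, measurable and uniformly positive definite, with $\C_N$ voxelwise constant. Write $T_zf=f(\cdot+z)$.

\begin{definition}\label{def:pair}
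The pair $(\C^-,\C^+)$ is a \emph{comparison pair} if, almost everywhere,
\[
\C^-\le\C\le\C^+,\qquad T_z\C^-\le\C_N\le T_z\C^+\quad\text{for every }|z|_\infty\le 3h/2 .
\]
Its \emph{gap} is $\Delta=W^+-W^-$, where $W^\pm=W(\C^\pm)$.
\end{definition}

For two ordered phases, one may think of $\C^+$ and $\C^-$ as the medium with the stiff phase dilated or eroded by a few voxels. We fix a comparison pair, and denote the solutions of \eqref{eq:cell} for $\C^\pm$ by $u^\pm$, $\eps^\pm$ and $\sigma^\pm$. Let $a$ and $a_N$ be positive scalar fields, with $a_N$ voxelwise constant, and let $\gamma\geq1$ be such that
\begin{equation}\label{eq:aniso}
a\le\C\le\gamma a,\qquad a_N\le\C_N\le\gamma a_N .
\end{equation}
Thus $\gamma$ measures the pointwise condition number and is unrelated to the contrast. Set
\[
\chi=\begin{cases}1&\text{for Willot's scheme and the FEM scheme},\\ \max a_N/\min a_N&\text{for the basic scheme}.\end{cases}
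\]

For a positive voxelwise constant weight $w$, put
\[
\omega_w(f)=\sup_{|z|_\infty\le3h/2}\nm{T_zf-f}_w .
\]
Let $\Pi$ be the operator of averaging over voxels, which is an orthogonal projection for $\nm{\cdot}_w$. Let $\widetilde Y_I$ be the cube of side $2h$ concentric with $Y_I$. If $x\in Y_I$ and $y\in\widetilde Y_I$, then $|y-x|_\infty\le3h/2$. Jensen's inequality therefore gives
\begin{equation}\label{eq:patch}
\sum_I w|_{Y_I}\int_{\widetilde Y_I}\bigl|f(y)-(\Pi f)|_{Y_I}\bigr|^2\dd y
\le h^{-3}\int_{|z|_\infty\le3h/2}\nm{T_zf-f}_w^2\dd z\le27\,\omega_w(f)^2 .
\end{equation}
In particular $\nm{f-\Pi f}_w\le K\omega_w(f)$.

The gap supplies all the regularity that we need.

\begin{lemma}\label{lem:shift}
Let $r=\eps^+-\C_N^{-1}:\sigma^-$. Then
\[
\nm{r}_{\C_N}^2\le\Delta,\qquad \omega_{a_N}(\eps^+)^2\le4\Delta,\qquad\omega_{1/a_N}(\sigma^-)^2\le4\gamma\Delta .
\]
\end{lemma}

\begin{proof}
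Let $|z|_\infty,|z'|_\infty\le3h/2$. Definition~\ref{def:pair} gives
\begin{equation}\label{eq:energies}
\nm{T_z\eps^+}_{\C_N}^2\le W^+,\qquad\nm{T_{z'}\sigma^-}_{\C_N^{-1}}^2\le W^- .
\end{equation}
Since $T_z\eps^+\in E+\G$ and $T_{z'}\sigma^-\in\G^\perp$, we have $\av{T_z\eps^+:T_{z'}\sigma^-}=E:\av{\sigma^-}=W^-$. Hence
\[
\nm{T_z\eps^+-\C_N^{-1}:T_{z'}\sigma^-}_{\C_N}^2\le W^+-2W^-+W^-=\Delta .
\]
The case $z=z'=0$ is the first claim. The triangle inequality then bounds $\nm{T_z\eps^+-\eps^+}_{\C_N}$ and $\nm{T_z\sigma^--\sigma^-}_{\C_N^{-1}}$ by $2\sqrt\Delta$, and \eqref{eq:aniso} gives the other claims.
\end{proof}

Next we map compatible and equilibrated fields to their discrete counterparts. For Willot's scheme, $k[\xi]$ is in general not parallel to $\xi$. We therefore smooth each entry of a matrix field with its own kernel.

\begin{definition}
For $\xi\in\Z^3$ let $\theta=\pi\xi/N$, $\sinc s=\sin s/s$, and
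\[
c=\prod_{n}\cos\theta_n,\qquad
p_m=\sinc\theta_m\prod_{n\ne m}\cos\theta_n,\qquad
q_m=\cos\theta_m\prod_{n\ne m}\sinc\theta_n .
\]
Put $P=\operatorname{diag}(p_m)$ and $Q=\operatorname{diag}(q_m)$. For Willot's scheme, $\A$ and $\B$ are the Fourier multipliers on $L^2(Y;\Sym)$ with the symbols
\[
F\mapsto c\,PFP\qquad\text{and}\qquad F\mapsto c\,QFQ .
\]
For the basic scheme, $\A=\B$ is the truncation of Fourier series to $\F_{N-}$.
\end{definition}

\begin{proposition}\label{prop:commute}
For both schemes, $\A$ and $\B$ preserve constants and mean values, and
\[
\Pi\A(\G)\subset\G_N,\qquad\B(\G^\perp)\subset\G_N^\perp .
\]
For Willot's scheme there are even probability measures $\mu_{mn}$ and $\nu_{mn}$ on $[-3h/2,3h/2]^3$ such that
\begin{equation}\label{eq:kernels}
(\A F)_{mn}=\int T_zF_{mn}\dd\mu_{mn}(z),\qquad(\B F)_{mn}=\int T_zF_{mn}\dd\nu_{mn}(z).
\end{equation}
\end{proposition}

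\begin{proof}
All symbols are the identity at $\xi=0$. In the variable $z_j$, the factor $\cos\theta_j$ is the Fourier transform of $\frac12(\delta_{h/2}+\delta_{-h/2})$, and $\sinc\theta_j$ is that of the uniform distribution on $[-h/2,h/2]$. Each of the symbols $cp_mp_n$ and $cq_mq_n$ contains three such factors for every $j$. This proves \eqref{eq:kernels}.

The elements of $\G_N$ are voxelwise constant, so a field is orthogonal to $\G_N$ if and only if its image under $\Pi$ is. By Parseval's identity, a voxelwise constant $\tau$ is orthogonal to $\G_N$ if $\widehat\tau[\xi]k[\xi]=0$ on $\F_{N-}$ and $\widehat\tau=0$ at the Nyquist frequencies.

By linearity and continuity, it suffices to check these conditions, and those defining $\G_N^-$, on a single mode $F\exp(2\pi\iu\,\xi\cdot x)$ with $\xi\in\Z^3$. For modes of $\G$ we have $F=\theta\oS v$, and for modes of $\G^\perp$ we have $F\theta=0$. The voxel average of any mode has just one discrete Fourier coefficient. It is a scalar multiple of the amplitude, located at the frequency $\xi'\in\F_N$ congruent to $\xi$ modulo $N$. For the basic scheme the claims follow at once, because every mode that survives the truncation has $\xi'=\xi$.

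For Willot's scheme, $c=0$ if $\xi'$ is a Nyquist frequency. Otherwise $k=k[\xi']$ has the entries $\tan\theta_m$, by periodicity of the tangent, and
\[
P\theta=c\,k,\qquad Qk=\Bigl(\prod_n\sinc\theta_n\Bigr)\theta .
\]
The first identity gives $P(\theta\oS v)P=c\,k\oS Pv$. The second shows that $F\theta=0$ implies $QFQk=0$.
\end{proof}

\begin{lemma}\label{lem:trial}
Let $\Theta=\gamma\chi\Delta$. For each of the three schemes there are $e\in E+\G_N$ and $s\in\G_N^\perp$ with $\av{s}=\av{\sigma^-}$ such that
\[
\nm{e-\eps^+}_{\C_N}^2+\nm{s-\sigma^-}_{\C_N^{-1}}^2+\bigl|\av{\sigma^-:(e-\eps^+)}\bigr|+\bigl|\av{\eps^+:(s-\sigma^-)}\bigr|\le K\Theta .
\]
\end{lemma}

\begin{proof}
We treat the two Fourier schemes in Steps 1 and 2, and the FEM scheme in Step 3.

\paragraph{Step 1} We claim that, for $w=a_N$ and $w=1/a_N$,
\begin{gather}
\nm{\A f-f}_w+\nm{\B f-f}_w\le K\sqrt\chi\;\omega_w(f),\label{eq:approx}\\
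\bigl|\av{\sigma^-:(\A\eps^+-\eps^+)}\bigr|+\bigl|\av{\eps^+:(\B\sigma^--\sigma^-)}\bigr|\le K\,\omega_{a_N}(\eps^+)\,\omega_{1/a_N}(\sigma^-).\label{eq:super}
\end{gather}
For Willot's scheme, \eqref{eq:approx} follows by applying Minkowski's inequality to each entry in \eqref{eq:kernels}. For scalar functions $f,g$ and an even probability measure $\mu$,
\[
\int\av{f\,(T_zg-g)}\dd\mu(z)=-\frac12\int\av{(T_zf-f)(T_zg-g)}\dd\mu(z).
\]
We apply this to each entry and use the Cauchy--Schwarz inequality with the weights $a_N$ and $1/a_N$. This gives \eqref{eq:super}.

For the basic scheme, the left side of \eqref{eq:super} vanishes, since $\A\eps^+-\eps^+\in\G$ and $\B\sigma^--\sigma^-$ is an element of $\G^\perp$ with mean zero. If $\xi\notin\F_{N-}$, the average of $|\exp(2\pi\iu\,\xi\cdot z)-1|^2$ over $|z|_\infty\le h$ is
\[
2\Bigl(1-\prod_m\sinc(2\pi\xi_mh)\Bigr)\ge2(1-1/\pi)>1 .
\]
Thus $\nm{\A f-f}\le\sup_{|z|_\infty\le h}\nm{T_zf-f}$. Passing to the weighted norms gives \eqref{eq:approx}.

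\paragraph{Step 2} Take $e=\Pi\A\eps^+$ and $s=\B\sigma^-$. They are admissible by Proposition~\ref{prop:commute}. From \eqref{eq:patch}, \eqref{eq:approx} and Lemma~\ref{lem:shift},
\begin{gather*}
\nm{e-\eps^+}_{a_N}\le\nm{\A\eps^+-\eps^+}_{a_N}+\nm{\Pi\eps^+-\eps^+}_{a_N}\le K\sqrt{\chi\Delta},\\
\nm{s-\sigma^-}_{1/a_N}\le K\sqrt{\gamma\chi\Delta}.
\end{gather*}
By \eqref{eq:aniso}, this bounds the first two terms of the lemma. The fourth term is bounded by \eqref{eq:super}. For the third, note that $e-\A\eps^+$ is orthogonal to voxelwise constant fields, so
\[
\av{\sigma^-:(e-\eps^+)}=\av{\sigma^-:(\A\eps^+-\eps^+)}+\av{(\sigma^--\Pi\sigma^-):(e-\A\eps^+)} .
\]
The first summand is covered by \eqref{eq:super}. The second is at most
$\nm{\sigma^--\Pi\sigma^-}_{1/a_N}\nm{e-\A\eps^+}_{a_N}\le K\sqrt{\gamma\chi}\,\Delta$.

\paragraph{Step 3} For the FEM scheme, $\G_N\subset\G$, so we can take $s=\sigma^-$. Let $v_N\in V_N^3$ have as its value at each node the average of $u^+$ over the cube of side $h$ centered there, and put $e=E+\nS v_N$. Since $e-\eps^+\in\G$, only the first term of the lemma can be nonzero.

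The map $u^+\mapsto v_N|_{Y_I}$ is bounded from $H^1(\widetilde Y_I)$ to $H^1(Y_I)$ and reproduces affine functions. The inequalities of Poincar\'e and Korn on a cube, together with scaling, give
\[
\nm{e-\eps^+}_{L^2(Y_I)}\le K\nm{\eps^+-F}_{L^2(\widetilde Y_I)}\qquad\text{for every }F\in\Sym .
\]
Choose $F=(\Pi\eps^+)|_{Y_I}$, square, multiply by $a_N|_{Y_I}$ and sum over $I$. By \eqref{eq:patch} and Lemma~\ref{lem:shift}, we get $\nm{e-\eps^+}_{a_N}^2\le K\Delta$, and \eqref{eq:aniso} completes the proof.
\end{proof}

We can now estimate the error without any discrete coercivity in $H^1$.

\begin{theorem}\label{thm:comparison}
For each of the three schemes and every comparison pair,
\[
|W_N-W|+\int_Y\min(a,a_N)\,|\eps_N-\eps|^2\dd x+\int_Y\frac{|\sigma_N-\sigma|^2}{\max(a,a_N)}\dd x\le K\gamma^2\chi\,(W^+-W^-),
\]
where $K$ is an absolute constant.
\end{theorem}

\begin{proof}
Take $r$ from Lemma~\ref{lem:shift} and $e,s$ from Lemma~\ref{lem:trial}, and note that $\Delta\le\Theta$. We have $\C_N:\eps^+=\sigma^-+\C_N:r$ and $\C_N^{-1}:\sigma^-=\eps^+-r$. Expanding squares and using \eqref{eq:energies}, we obtain
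\begin{align*}
\nm{e}_{\C_N}^2&=\nm{\eps^+}_{\C_N}^2+2\av{(\sigma^-+\C_N:r):(e-\eps^+)}+\nm{e-\eps^+}_{\C_N}^2\le W^++K\Theta,\\
\nm{s}_{\C_N^{-1}}^2&=\nm{\sigma^-}_{\C_N^{-1}}^2+2\av{(\eps^+-r):(s-\sigma^-)}+\nm{s-\sigma^-}_{\C_N^{-1}}^2\le W^-+K\Theta .
\end{align*}
Moreover $\av{s:\eps_N}=\av{s}:E=W^-$. Therefore
\[
W^--K\Theta\le2\av{s:\eps_N}-\nm{s}_{\C_N^{-1}}^2\le\nm{\eps_N}_{\C_N}^2=W_N\le\nm{e}_{\C_N}^2\le W^++K\Theta .
\]
Since $W^-\le W\le W^+$, it follows that $|W_N-W|\le K\Theta$.

By orthogonality, $\nm{e-\eps_N}_{\C_N}^2=\nm{e}_{\C_N}^2-W_N\le K\Theta$. Hence
\[
\nm{\eps_N-\eps^+}_{\C_N}^2\le K\Theta,\qquad
\nm{\sigma_N-\sigma^-}_{\C_N^{-1}}^2=\nm{\eps_N-\eps^++r}_{\C_N}^2\le K\Theta .
\]
For the exact solution, \eqref{eq:hill} and $\C^-\le\C\le\C^+$ give
\[
\nm{\eps^+-\eps}_{\C}^2=\nm{\eps^+}_{\C}^2-W\le\Delta,\qquad
\nm{\sigma^--\sigma}_{\C^{-1}}^2=\nm{\sigma^-}_{\C^{-1}}^2-2W^-+W\le\Delta .
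\]
The triangle inequality and \eqref{eq:aniso} now yield the bounds for the fields.
\end{proof}

\section{Convergence rates at finite contrast}\label{sec:finite}

It remains to find comparison pairs with a small gap, which is a question about the continuous problem only. Let $\Sigma_\delta$ be the set of points within $|\cdot|_\infty$-distance $\delta$ of $\Gamma$. Assumption A implies $|\Sigma_\delta|\le K\delta$.

\begin{lemma}\label{lem:layer}
Under Assumptions A--C there is a comparison pair with $\Delta\le K\int_{\Sigma_{3h}}|\eps|^2\dd x$.
\end{lemma}

\begin{proof}
Let $\C^-=\Lambda'$ and $\C^+=\Lambda''$ on $\Sigma_{3h}$, and let $\C^\pm=\C$ elsewhere. If $|z|_\infty\le3h/2$ and $x+z\notin\Sigma_{3h}$, then the voxel containing $x$ lies in the same phase as $x+z$. So this is a comparison pair. Testing \eqref{eq:cell} with $\eps$ gives
\[
W^+-W\le\av{\eps:(\C^+-\C):\eps}\le\Lambda''\int_{\Sigma_{3h}}|\eps|^2\dd x .
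\]
We also have $W^-\ge2\av{\sigma:\eps^-}-\nm{\sigma}_{(\C^-)^{-1}}^2$, and $\av{\sigma:\eps^-}=W=\nm{\sigma}_{\C^{-1}}^2$. Hence
\[
W-W^-\le\nm{\sigma}_{(\C^-)^{-1}}^2-\nm{\sigma}_{\C^{-1}}^2\le\frac1{\Lambda'}\int_{\Sigma_{3h}}|\sigma|^2\dd x .\qedhere
\]
\end{proof}

The next statement is Meyers' estimate \cite{Meyers} for the cell problem. We include its standard proof.

\begin{proposition}\label{prop:meyers}
If $0<\Lambda'\le\C\le\Lambda''$, there are $p>2$ and $K$, depending only on $\Lambda''/\Lambda'$, such that $\nm{\eps}_{L^p(Y)}\le K|E|$.
\end{proposition}

\begin{proof}
The orthogonal projection $\mathcal{R}$ onto $\G$ is a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin. It is therefore bounded on $L^4(Y;\Sym)$ by the periodic Mikhlin theorem \cite{Grafakos}. By Riesz--Thorin interpolation, its norm $M_p$ on $L^p$ tends to $1$ as $p\downarrow2$. Choose $p>2$ with $M_p(1-\Lambda'/\Lambda'')<1$. Since $\mathcal{R}\sigma=0$ and $\mathcal{R}\eps=\eps-E$,
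\[
\eps=E+\mathcal{R}\bigl((1-\C/\Lambda''):\eps\bigr).
\]
The Neumann series of this equation converges in both $L^2$ and $L^p$.
\end{proof}

Under Assumption D we build a different pair, by moving the interfaces along a transversal vector field. Such fields are a familiar tool for Lipschitz domains \cite{HMT}.

\begin{lemma}\label{lem:flow}
Under Assumptions A, C and D there is a smooth periodic vector field $V$ with the following property. Put $\Phi_t(x)=x+tV(x)$. For all sufficiently large $N$, the fields $\C^\pm=\C\circ\Phi_{\pm5h}$ satisfy the inequalities of Definition~\ref{def:pair}. The field $V$ and the threshold for $N$ depend only on the balls and vectors in Assumption D.
\end{lemma}

\begin{proof}
Cover the torus by finitely many small balls $U_j$ from Assumption D, with vectors $n_j$. Let $\{\phi_j\}$ be a smooth partition of unity with $\operatorname{supp}\phi_j\subset U_j$, and put $V=\sum_j\phi_jn_j$. For $|z|_\infty\le1$, consider the points
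\[
y_j=y+t\sum_{i\le j}\phi_i(y)(n_i+z),\qquad y_0=y .
\]
If $t\ge0$ is small, uniformly in $y$ and $z$, then $y_{j-1},y_j\in U_j$ whenever $\phi_j(y)\ne0$. Thus $\C(y_{j-1})\le\C(y_j)$ for all $j$. The same argument applies with $-n_i$ in place of $n_i$ and the inequalities reversed. Therefore
\begin{equation}\label{eq:mono}
\C\bigl(y-tV(y)+tz\bigr)\le\C(y)\le\C\bigl(y+tV(y)+tz\bigr).
\end{equation}
Take $t=5h$. The case $z=0$ gives $\C^-\le\C\le\C^+$.

Given $x$, Assumption C provides a point $y$ in the same voxel with $\C_N(x)=\C(y)$. If $|x'-x|_\infty\le3h/2$, then $|x'-y|_\infty\le5h/2$. For large $N$ it follows that
\[
\bigl|\Phi_{\pm t}(x')-\Phi_{\pm t}(y)\bigr|_\infty\le2|x'-y|_\infty\le t .
\]
Now \eqref{eq:mono} gives $\C^-(x')\le\C_N(x)\le\C^+(x')$.
\end{proof}

For small $|t|$, the map $\Phi_t$ is a diffeomorphism of the torus, and $\nabla\Phi_t$ and $\nabla\Phi_t^{-1}$ differ from the identity by $O(|t|)$. We denote the solution of \eqref{eq:cell} for $\C\circ\Phi_t$ by $u_t$, $\eps_t$ and $\sigma_t$. In the following estimate, the stiffness itself does not appear on the right.

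\begin{lemma}\label{lem:transport}
Let $\C$ be bounded and uniformly positive definite. There are $t_0>0$ and $K$, depending only on $V$, such that for $|t|\le t_0$,
\[
\bigl|W(\C\circ\Phi_t)-W(\C)\bigr|\le K|t|\bigl(\nm{\sigma_t}\,\nm{\eps}+\nm{\sigma}\,\nm{\eps_t}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_t$. Apply \eqref{eq:hill} to $\C\circ\Phi$ with $e=E+\nS(u\circ\Phi)$, and to $\C$ with $e=E+\nS(u_t\circ\Phi^{-1})$. The chain rule and the periodic Korn inequality give
\begin{align*}
W(\C\circ\Phi)&=\av{\sigma_t:(\eps\circ\Phi)}+O\bigl(|t|\,\nm{\sigma_t}\,\nm{\eps}\bigr),\\
W(\C)&=\av{\sigma:(\eps_t\circ\Phi^{-1})}+O\bigl(|t|\,\nm{\sigma}\,\nm{\eps_t}\bigr).
\end{align*}
By the symmetry of $\C$, we have $\sigma_t:(\eps\circ\Phi)=\eps_t:(\sigma\circ\Phi)$ pointwise. The Jacobian of $\Phi$ is $1+O(|t|)$. After a change of variables, the two leading terms thus differ by $O(|t|\,\nm{\sigma}\,\nm{\eps_t})$.
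\end{proof}

\begin{theorem}\label{thm:finite}
Suppose that Assumptions A--C hold. For any of the three schemes, put
\[
\mathcal{E}_N=|W_N-W|+\nm{\eps_N-\eps}^2+\nm{\sigma_N-\sigma}^2 .
\]
\begin{enumerate}
\item[(a)] There is $\alpha>0$, depending only on $\Lambda''/\Lambda'$, such that $\mathcal{E}_N\le KN^{-\alpha}|E|^2$.
\item[(b)] If $\eps$ is bounded, then $\mathcal{E}_N\le KN^{-1}\nm{\eps}_{L^\infty(Y)}^2$.
\item[(c)] If Assumption D holds, then $\mathcal{E}_N\le KN^{-1}|E|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:comparison} with $a=a_N=\Lambda'$ and $\gamma=\Lambda''/\Lambda'$, so that $\mathcal{E}_N\le K\Delta$. For $2<p\le\infty$, Lemma~\ref{lem:layer} and H\"older's inequality give
\[
\Delta\le Kh^{1-2/p}\nm{\eps}_{L^p(Y)}^2 .
\]
This proves (b). Together with Proposition~\ref{prop:meyers}, it proves (a) with $\alpha=1-2/p$.

For (c), use the pair of Lemma~\ref{lem:flow}. Assumption B implies $\nm{\eps_t}+\nm{\sigma_t}\le K|E|$, so Lemma~\ref{lem:transport} gives $\Delta\le Kh|E|^2$ for large $N$. The finitely many remaining values of $N$ are covered by (a).
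\end{proof}

\begin{remark}
Parts (a) and (b) use the geometry only through $|\Sigma_\delta|\le K\delta$. They therefore also hold if the $D_l$ are Lipschitz subdomains of the cube $Y$, as in \cite{YC}. Part (b) applies to $C^{1,\beta}$ interfaces by the gradient estimate of Li and Nirenberg \cite{LN}. For such interfaces it recovers the orders of \cite{YC,Sch23} and extends them to Willot's scheme. For Lipschitz interfaces between unordered phases with unbounded strain, we prove only (a).
\end{remark}

\section{Convergence rates of Willot's scheme and the FEM scheme at arbitrary contrast}\label{sec:uniform}

We now work under Assumptions A, C and E. All constants in this section depend only on the domains $D_l$ and on $\Lambda'$ and $\Lambda''$.

Near a point of $\partial D_l$ with $l\ge1$, only the two ordered phases $D_0$ and $D_l$ are present. Hence Assumption D holds. The field $V$ depends only on the geometry and on which inclusions are stiff, and there are finitely many such choices. The phases of $\C\circ\Phi_t$ are $D_l^t=\Phi_t^{-1}(D_l)$. In view of Lemma~\ref{lem:transport}, we need bounds on $\eps_t$ and $\sigma_t$ that are uniform in $t$ and in the $\kappa_l$. We obtain them by extension arguments of the kind used for perforated media in \cite{OSY}.

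\begin{lemma}\label{lem:extension}
There are $t_1>0$ and $K$ such that the following holds for $|t|\le t_1$.
\begin{enumerate}
\item[(i)] Every periodic $v\in H^1(D_0^t;\R^3)$ has an extension $\tilde v\in H^1_\#(Y;\R^3)$ with $\nm{\nabla\tilde v}\le K\nm{\nS v}_{L^2(D_0^t)}$.
\item[(ii)] If $D_l$ is stiff and $v\in H^1(D_l^t;\R^3)$, there is $\tilde v\in H^1_\#(Y;\R^3)$ that vanishes on all other inclusions and satisfies $\nS\tilde v=\nS v$ on $D_l^t$ and $\nm{\nabla\tilde v}\le K\nm{\nS v}_{L^2(D_l^t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a Lipschitz domain $D$, Korn's second inequality $\nm{v}_{H^1(D)}\le K(\nm{v}_{L^2(D)}+\nm{\nS v}_{L^2(D)})$ holds, and there is a bounded $H^1$ extension operator \cite{OSY}. Both facts carry over to domains in the torus by a partition of unity.

A periodic field with $\nS v=0$ on $D_0$ is a single rigid motion on the connected periodic extension of $D_0$. By periodicity it is constant. The usual compactness argument thus gives, for $t=0$ and stiff $D_l$,
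\begin{align*}
\nm{\nabla v}_{L^2(D_0^t)}&\le K\nm{\nS v}_{L^2(D_0^t)},\\
\nm{\nabla v}_{L^2(D_l^t)}&\le K\Bigl(\nm{\nS v}_{L^2(D_l^t)}+\Bigl|\int_{D_l^t}(\nabla v-\nabla v^{\mathsf T})\dd x\Bigr|\Bigr).
\end{align*}
For $t\ne0$, apply the case $t=0$ to $v\circ\Phi_t^{-1}$ and change variables. Each term changes by at most $K|t|$ times the left side. This can be absorbed for small $|t|$, so both inequalities hold uniformly in $t$.

For (i), subtract from $v\circ\Phi_t^{-1}$ its mean over $D_0$, extend it, and add the mean back. Then compose with $\Phi_t$. Poincar\'e's inequality on $D_0$ and the first inequality above give the bound.

For (ii), subtract a rigid motion from $v$ so that the integral in the second inequality vanishes and $v\circ\Phi_t^{-1}$ has mean zero on $D_l$. Extend $v\circ\Phi_t^{-1}$ with support in a fixed neighborhood of $\overline{D_l}$ that avoids the other inclusions, and compose with $\Phi_t$.
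\end{proof}

\begin{lemma}\label{lem:bounds}
There are $t_2>0$ and $K$ such that, if all $\kappa_l$ are positive, then $\nm{\eps_t}+\nm{\sigma_t}\le K|E|$ for $|t|\le t_2$.
\end{lemma}

\begin{proof}
We first bound the energy, and then treat the two kinds of inclusions.

\paragraph{Step 1} The stiff inclusions are separated particles. Cutting off the function $-Ex$ around each of them, we get a smooth periodic $v$ with $|\nabla v|\le K|E|$ and $E+\nS v=0$ on a fixed neighborhood of all stiff inclusions. For small $|t|$ this neighborhood contains the stiff $D_l^t$, and on the other phases the stiffness is at most $\Lambda''$. Hence
\[
\av{\sigma_t:\eps_t}=W(\C\circ\Phi_t)\le K|E|^2 .
\]
On the matrix and the soft inclusions, $|\sigma_t|^2\le\Lambda''\,\sigma_t:\eps_t$. On the matrix and the stiff inclusions, $\Lambda'|\eps_t|^2\le\sigma_t:\eps_t$. It remains to bound $\eps_t$ on the soft inclusions and $\sigma_t$ on the stiff ones.

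\paragraph{Step 2} Let $D_l$ be soft, and let $\tilde u$ be the extension of $u_t|_{D_0^t}$ from Lemma~\ref{lem:extension}(i). By Step 1, $\nm{\nabla\tilde u}\le K|E|$. The function $u_t-\tilde u$ vanishes on $D_0^t$, and the inclusions have disjoint closures. So its product with the indicator function of $D_l^t$ belongs to $H^1_\#(Y;\R^3)$. Testing $\sigma_t\in\G^\perp$ with this product and dividing by $\kappa_l$, we find
\[
\int_{D_l^t}\eps_t:\Lambda_l:\eps_t\dd x=\int_{D_l^t}\eps_t:\Lambda_l:(E+\nS\tilde u)\dd x .
\]
Thus $\nm{\eps_t}_{L^2(D_l^t)}\le K|E|$.

\paragraph{Step 3} Let $D_l$ be stiff. Apply Lemma~\ref{lem:extension}(ii) to $v=Ex+u_t$ on $D_l^t$, and test with $\tilde v$. By Step 1,
\[
\kappa_l\Lambda'\nm{\eps_t}_{L^2(D_l^t)}^2\le\int_{D_l^t}\sigma_t:\eps_t\dd x=-\int_{D_0^t}\sigma_t:\nS\tilde v\dd x\le K|E|\,\nm{\eps_t}_{L^2(D_l^t)} .
\]
Hence $\nm{\sigma_t}_{L^2(D_l^t)}\le\kappa_l\Lambda''\nm{\eps_t}_{L^2(D_l^t)}\le K|E|$.
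\end{proof}

Let $\kappa(x)=\kappa_l$ on $D_l$, and let $\kappa_N$ be the factor of the phase selected in each voxel. Put $\underline\kappa=\min(\kappa,\kappa_N)$ and $\overline\kappa=\max(\kappa,\kappa_N)$. If voids are present, the minimizers of \eqref{eq:cell} and \eqref{eq:disc} need not be unique. However, $\eps$ is unique on $\{\kappa>0\}$, $\eps_N$ is unique on $\{\kappa_N>0\}$, and both stresses are unique.

\begin{theorem}\label{thm:uniform}
Suppose that Assumptions A, C and E hold. There are $N_0$ and $K$, independent of $\kappa_1,\dots,\kappa_M\in[0,\infty)$, such that Willot's scheme and the FEM scheme satisfy
\begin{equation}\label{eq:main}
|W_N-W|+\int_Y\underline\kappa\,|\eps_N-\eps|^2\dd x+\int_{\{\overline\kappa>0\}}\frac{|\sigma_N-\sigma|^2}{\overline\kappa}\dd x\le\frac KN\,|E|^2
\end{equation}
for all $N\ge N_0$. In particular,
\[
|\C_N^{\eff}-\C^{\eff}|\le KN^{-1}.
\]
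If all inclusions are soft, then $\nm{\sigma_N-\sigma}\le KN^{-1/2}|E|$. If all inclusions are stiff, then $\nm{\eps_N-\eps}\le KN^{-1/2}|E|$.
\end{theorem}

\begin{proof}
Suppose first that all $\kappa_l$ are positive. For $N\ge N_0$, Lemmas~\ref{lem:flow}, \ref{lem:transport} and \ref{lem:bounds} provide a comparison pair with $\Delta\le Kh|E|^2$. Now apply Theorem~\ref{thm:comparison} with $a=\Lambda'\kappa$, $a_N=\Lambda'\kappa_N$, $\gamma=\Lambda''/\Lambda'$ and $\chi=1$. This gives \eqref{eq:main}.

In general, replace each vanishing $\kappa_l$ by a small $\eta>0$, keep the choice of phases in the voxels, and mark the resulting quantities by a superscript $\eta$. The modified inclusions are still soft. Interchanging infima shows that $W^\eta\downarrow W$ and $W_N^\eta\downarrow W_N$ as $\eta\downarrow0$. By Lemma~\ref{lem:bounds}, the fields $\eps^\eta$ are bounded in $L^2$. By lower semicontinuity, any weak limit point $\eps$ is a minimizer of \eqref{eq:cell}. A minimizer of \eqref{eq:disc} exists because the objective is a nonnegative quadratic function in finite dimensions. Orthogonality gives
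\[
\nm{\eps^\eta-\eps}_{\C}^2=\nm{\eps^\eta}_{\C}^2-W\le W^\eta-W\to0,
\qquad\text{and also}\qquad
\int_{\{\kappa=0\}}|\sigma^\eta|^2\dd x\le\eta\Lambda''W^\eta\to0 .
\]
So $\eps^\eta\to\eps$ in $L^2(\{\kappa>0\})$ and $\sigma^\eta\to\sigma$ in $L^2(Y)$. The same argument applies to the discrete fields for fixed $N$. For small $\eta$, the weights in \eqref{eq:main} do not depend on $\eta$ on the sets $\{\underline\kappa>0\}$ and $\{\overline\kappa>0\}$ respectively. We may therefore pass to the limit in \eqref{eq:main}.

If all inclusions are soft, then $\overline\kappa\le\Lambda''/\Lambda'$, and both stresses vanish where $\overline\kappa=0$. If all are stiff, then $\underline\kappa\ge\Lambda'/\Lambda''$. This proves the last two statements.
\end{proof}

The orders for the effective coefficients and the stress in Theorem~\ref{thm:finite}(b),(c) and in Theorem~\ref{thm:uniform} cannot be improved.

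\begin{proposition}\label{prop:sharp}
Let $D_1$ be the periodic channel $\{0<x_1<1/3,\ 0<x_2<1/3\}$ and $D_0$ the rest of the torus. Let $\Lambda_0=\Lambda_1=1$, $0\le\kappa_1<1$ and $E=\operatorname{diag}(0,0,1)$. Give each voxel the phase of its center. If $N$ is coprime to $6$, then all three schemes satisfy
\[
|W_N-W|\ge\frac{1-\kappa_1}{9N},\qquad\nm{\sigma_N-\sigma}^2\ge\frac{(1-\kappa_1)^2}{9N}.
\]
\end{proposition}

\begin{proof}
The functions $\kappa$ and $\kappa_N$ do not depend on $x_3$, so $\kappa E$ and $\kappa_NE$ are divergence free. The discrete Fourier coefficients of $\kappa_NE$ are supported on $\{\xi_3=0\}$, where $Ek[\xi]=0$. There are no Nyquist frequencies because $N$ is odd. Hence $\eps=\eps_N=E$ solves \eqref{eq:cell} and \eqref{eq:disc} for all three schemes.

The cross-section of the voxelized channel is $(0,m/N)^2$ for an integer $m\geq0$. The two cross-sections are nested, and their areas differ by
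\[
\Bigl|\frac mN-\frac13\Bigr|\Bigl(\frac mN+\frac13\Bigr)\ge\frac1{9N}.
\]
Since $W_N-W=\av{\kappa_N-\kappa}$ and $\sigma_N-\sigma=(\kappa_N-\kappa)E$, the claims follow.
\end{proof}

\section{Non-convergence of Moulinec--Suquet's scheme for a porous medium}\label{sec:failure}

Solvers for the basic scheme are known to fail on porous media \cite{SOK,Sch20}. We show that even the exact solution of the discrete problem can be wrong. Let $\varrho(s)=\dist(s,\Z)$, and define
\[
L_b=\Bigl\{x:\max_m\varrho(x_m)-\min_m\varrho(x_m)<b\Bigr\}.
\]
This is a body-centered cubic lattice of struts along the space diagonals.

\begin{lemma}\label{lem:lattice}
For $0<b<1/4$, the set $L_b$ is a Lipschitz domain in the torus, and its periodic extension is connected.
\end{lemma}

\begin{proof}
Inside the cube $(-\frac12,\frac12)^3$, the set $L_b$ is the union, over sign vectors $\varsigma\in\{\pm1\}^3$, of the convex sets $\{|\varsigma_mx_m-\varsigma_nx_n|<b\text{ for all }m,n\}$. They all contain a common ball around the origin. Their union is thus star-shaped with respect to a ball, and hence Lipschitz.

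The set $L_b$ is invariant under translations by $\Z^3$ and by $(\frac12,\frac12,\frac12)$. The corresponding translates of the cube cover $\overline{L_b}$, because a point outside all of them has $\max_m\varrho(x_m)=\frac12$ and $\min_m\varrho(x_m)=0$. So $L_b$ is Lipschitz. Each of its points is joined within $L_b$ to the center of such a cube, and the centers are joined by the diagonals.
\end{proof}

Consequently, the solid $D_0=L_{1/20}$, with voids as the remaining phases, satisfies Assumptions A and E.

\begin{theorem}\label{thm:failure}
Suppose that Assumptions A, C and E hold with $D_0\subset L_{1/20}$ and $\kappa_l=0$ for all $l\ge1$. Then $\C^{\eff}$ is positive definite. For the basic scheme, however, $\sigma_N=0$ for every $E$, and thus $\C_N^{\eff}=0$, whenever $N\ge200$.
\end{theorem}

\begin{proof}
If $W=0$, then $Ex+u$ is a rigid motion on the connected periodic extension of $D_0$. Since $u$ is periodic, $E$ is skew-symmetric, and so $E=0$. This proves the first claim. The second takes two steps.

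\paragraph{Step 1} For a node $y\in h\Z^3$, let $\tau(y)$ be the mean of $\sigma_N$ over the eight voxels adjacent to $y$. Up to a phase factor, this averaging multiplies $\widehat{\sigma_N}[\xi]$ by $\prod_m\cos(\pi\xi_m/N)$, which vanishes at the Nyquist frequencies. So $\tau$ extends to a trigonometric polynomial with frequencies in $\F_{N-}$, and $\av{\tau}=\av{\sigma_N}$. Since $\sigma_N\perp\G_N^-$, we have $\widehat{\sigma_N}[\xi]\,\xi=0$ on $\F_{N-}$. Hence $\operatorname{div}\tau=0$ everywhere.

By Assumption C, $\sigma_N$ vanishes on the voxels that do not meet $L_{1/20}$. Therefore $\tau$ vanishes at all nodes outside $L_b$, where $b=\frac1{20}+2h$.

On a line parallel to a coordinate axis, each entry of $\tau$ is a trigonometric polynomial of degree at most $(N-1)/2$. If it has $N$ zeros in a period, counted with multiplicity, then it vanishes identically.

\paragraph{Step 2} Fix $y_2,y_3\in h\Z$. Call $y_1\in h\Z$ \emph{good} if
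\[
|\varrho(y_1)-\varrho(y_2)|\ge b\qquad\text{and}\qquad|\varrho(y_1)-\varrho(y_3)|\ge b .
\]
In that case, the lines through $y=(y_1,y_2,y_3)$ in the directions $x_2$ and $x_3$ both miss $L_b$. On each of them $\tau$ vanishes at $N$ nodes, and hence identically. Thus $\tau(y)=\partial_2\tau(y)=\partial_3\tau(y)=0$. The equation $\operatorname{div}\tau=0$ then gives $\partial_1\tau_{1n}(y)=0$ for $n=1,2,3$. So each good $y_1$ is at least a double zero of $\tau_{1n}(\cdot,y_2,y_3)$.

Modulo $1$, the values that are not good lie in four intervals of length $2b$. For $N\ge200$, their number is at most
\[
4(2bN+1)=\tfrac25N+20\le N/2 .
\]
Hence $\tau_{1n}(\cdot,y_2,y_3)$ has at least $N$ zeros in a period and vanishes identically. By symmetry in the coordinates, all entries of $\tau$ vanish at all nodes. It follows that $\av{\sigma_N}=\av{\tau}=0$. Then $\nm{\eps_N}_{\C_N}^2=E:\av{\sigma_N}=0$, and so $\sigma_N=0$.
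\end{proof}

\begin{remark}
On the same medium, Willot's scheme and the FEM scheme converge at the order $N^{-1}$ by Theorem~\ref{thm:uniform}. The example also shows that the constant in Theorem~\ref{thm:comparison} must depend on the contrast for the basic scheme. Otherwise the proof of Theorem~\ref{thm:uniform} would apply to that scheme as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{MS} H.~Moulinec and P.~Suquet. A numerical method for computing the overall response of nonlinear composites with complex microstructure. \emph{Comput. Methods Appl. Mech. Engrg.}, 157:69--94, 1998.

\bibitem{Willot} F.~Willot. Fourier-based schemes for computing the mechanical response of composites with accurate local fields. \emph{C. R. M\'ecanique}, 343:232--245, 2015.

\bibitem{SMK} M.~Schneider, D.~Merkert, and M.~Kabel. FFT-based homogenization for microstructures discretized by linear hexahedral elements. \emph{Int. J. Numer. Methods Eng.}, 109:1461--1489, 2017.

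\bibitem{YC} C.~Ye and E.~T. Chung. Numerical analysis of several FFT-based schemes for computational homogenization. arXiv:2201.01916, 2022. Journal version: Convergence of trigonometric and finite-difference discretization schemes for FFT-based computational micromechanics, \emph{BIT Numer. Math.}, 63, 2023. Our references are to the arXiv version.

\bibitem{Sch15} M.~Schneider. Convergence of FFT-based homogenization for strongly heterogeneous media. \emph{Math. Methods Appl. Sci.}, 38:2761--2778, 2015.

\bibitem{Sch23} M.~Schneider. On the effectiveness of the Moulinec--Suquet discretization for composite materials. \emph{Int. J. Numer. Methods Eng.}, 124, 2023. doi:10.1002/nme.7244.

\bibitem{SW} M.~Schneider and D.~Wicht. Superconvergence of the effective Cauchy stress in computational homogenization of inelastic materials. \emph{Int. J. Numer. Methods Eng.}, 124, 2023. doi:10.1002/nme.7149.

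\bibitem{GS} F.~Gehrig and M.~Schneider. A stable and accurate X-FFT solver for linear elastic homogenization problems in 3D. arXiv:2601.02172, 2026.

\bibitem{SOK} M.~Schneider, F.~Ospald, and M.~Kabel. Computational homogenization of elasticity on a staggered grid. \emph{Int. J. Numer. Methods Eng.}, 105:693--720, 2016.

\bibitem{Sch20} M.~Schneider. Lippmann--Schwinger solvers for the computational homogenization of materials with pores. \emph{Int. J. Numer. Methods Eng.}, 121, 2020. doi:10.1002/nme.6508.

\bibitem{GBS} F.~Gehrig, C.~Birk, and M.~Schneider. Scaled boundary finite elements for FFT-based computational micromechanics. arXiv:2611.20722, 2026.

\bibitem{PS} W.~Prager and J.~L. Synge. Approximations in elasticity based on the concept of function space. \emph{Quart. Appl. Math.}, 5:241--269, 1947.

\bibitem{VZM} J.~Vond\v{r}ejc, J.~Zeman, and I.~Marek. Guaranteed upper--lower bounds on homogenized properties by FFT-based Galerkin method. \emph{Comput. Methods Appl. Mech. Engrg.}, 297:258--291, 2015.

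\bibitem{FB} R.~Ferrier and C.~Bellis. A posteriori error estimations and convergence criteria in fast Fourier transform-based computational homogenization. \emph{Int. J. Numer. Methods Eng.}, 124, 2023.

\bibitem{CW} S.~H. Christiansen and R.~Winther. Smoothed projections in finite element exterior calculus. \emph{Math. Comp.}, 77:813--829, 2008.

\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{ES} L.~Escauriaza and J.~K. Seo. Regularity properties of solutions to transmission problems. \emph{Trans. Amer. Math. Soc.}, 338:405--430, 1993.

\bibitem{Knees} D.~Knees. On the regularity of weak solutions of quasi-linear elliptic transmission problems on polyhedral domains. \emph{Z. Anal. Anwend.}, 23:509--546, 2004.

\bibitem{Meyers} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 17:189--206, 1963.

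\bibitem{Grafakos} L.~Grafakos. \emph{Classical Fourier Analysis}. Springer, third edition, 2014.

\bibitem{HMT} S.~Hofmann, M.~Mitrea, and M.~Taylor. Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains. \emph{J. Geom. Anal.}, 17:593--647, 2007.

\bibitem{LN} Y.~Y. Li and L.~Nirenberg. Estimates for elliptic systems from composite material. \emph{Comm. Pure Appl. Math.}, 56:892--925, 2003.

\bibitem{OSY} O.~A. Oleinik, A.~S. Shamaev, and G.~A. Yosifian. \emph{Mathematical Problems in Elasticity and Homogenization}. North-Holland, 1992.

\end{thebibliography}

\end{document}
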